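# Exact minimax rates for the small jumps of a discretely observed Lévy process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, the minimax risk for estimating the density of the small jumps of a Lévy process when neither the large jumps nor the Brownian part is known. One formula covers all sample sizes and all sampling steps $\Delta\le1$. We also find the exact rate when the large jumps are known. It contains an iterated logarithm when the activity index exceeds 1. Finally, we find the exact pointwise minimax rate for the Lévy density at every sampling frequency, and hence the threshold at which discrete observation matches the rate of continuous observation. No finite variance is assumed.

## 1. Introduction and results

Let $X$ be a Lévy process with triplet $(b,\sigma^2,\nu)$. We observe $n\ge3$ increments $Y_1,\dots,Y_n$ over intervals of length $\Delta\in(0,1]$. Their characteristic function is $\phi=e^\Psi$, where $\Psi(u)=\Gamma(u)+B(u)-\Delta\sigma^2u^2/2$ and
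$$\Gamma(u)=i\Delta bu+\Delta\int_{|x|\le1}(e^{iux}-1-iux)\,\nu(dx),\qquad B(u)=\Delta\int_{|x|>1}(e^{iux}-1)\,\nu(dx).$$
The small-jump part of an increment has characteristic function $\gamma=e^\Gamma$. We want to estimate its density $g$. Other jump thresholds, and other bounded ranges of $\Delta$, reduce to this setting by rescaling. We write $\ell=\log n$, and $\|\cdot\|$ is the $L^2$ norm.

### 1.1 Previous results

Duval, Jalal and Mariucci [1] introduced this problem. They assume Orey's condition $\int_{|x|\le\eta}x^2\nu(dx)\ge M\eta^{2-\alpha}$ and obtain the following for $\mathbb E\|\hat g-g\|^2$ when $\sigma=0$:

- With known large jumps, an upper bound of order $\Delta^{-1/\alpha}\ell^{1/\alpha}/n$.
- With unknown large jumps, the same bound plus $\Delta^{2-1/\alpha}$. This does not tend to zero if $\Delta$ is fixed or $\alpha\le1/2$.
- For small $\Delta$, a lower bound of order $\Delta^{-1/\alpha}/n$.

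They allow a Brownian part only if both $\sigma$ and the large jumps are known. They leave open the low-frequency problem with unknown large jumps, and suggest that the factor $\ell^{1/\alpha}$ is optimal for fixed $\Delta$. Their paper [2], on the density of $Y_1$, has the same logarithmic gap.

For the Lévy measure, logarithmic rates at fixed $\Delta$ are known [3, 4]. Kappus and Reiß [5] treat arbitrary $\Delta$ in a weak loss. At high frequency, the classical rate for the Lévy density is reached under sufficient conditions such as $n\Delta^2\le1$ [6, 7]. Spectral estimators at high frequency are analysed under moment assumptions in [8, 9, 10].

### 1.2 Nothing known

Fix $\alpha\in(0,2)$, $r\ge0$, $0<q\le\min(\alpha,1)$ and $M,L>0$. For $\bar\sigma\in[0,1]$, let $\mathcal C(\bar\sigma)$ be the set of triplets with $\sigma\le\bar\sigma$ that satisfy:

- **(H1)** $|b|\le L$, and $\nu(|x|>t)\le Lt^{-q}$ for $t\ge1$.
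- **(H2)** $M\eta^{2-\alpha}\le\int_{|x|\le\eta}x^2\nu(dx)\le L\eta^{2-\alpha}$ for $0<\eta\le1$.
- **(H3)** If $r>0$, the functions $\nu((x,\infty))$ and $\nu((-\infty,-x))$ have Hölder norm at most $L$ in $C^r[\frac12,\frac32]$.

Stable and tempered stable processes satisfy these conditions for every $r$. A Lévy density that is merely bounded on $\frac12\le|x|\le\frac32$ gives $r=1$. For the lower bounds we assume that $L$ exceeds a constant depending on the other fixed parameters.

Constants, including those in $\asymp$, depend only on the fixed parameters and never on $n,\Delta,\bar\sigma$. Put
$$U=(\ell/\Delta)^{1/\alpha},\qquad V=\min\big\{U,\ (\ell/(\Delta\bar\sigma^2))^{1/2}\big\}.$$

**Theorem 1.** For all $n\ge3$, $\Delta\in(0,1]$ and $\bar\sigma\in[0,1]$,
$$\inf_{\hat g}\sup_{\mathcal C(\bar\sigma)}\mathbb E\|\hat g-g\|^2\asymp\Delta^{-1/\alpha}\min\Big\{1,\ \frac{\ell^{1/\alpha}}n+\Delta^2V^{-2r}+\Delta^{2-4/\alpha}\min(\bar\sigma^2,V^{\alpha-2})^2\Big\}.$$
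For $\bar\sigma=0$, given $\alpha_0>0$ and $r_0,M,L,q$, a single estimator attains this bound for all $\alpha\in[\alpha_0,2)$ and $r\in[0,r_0]$, provided $n$ is large and $\Delta\ge\exp(-n^{1/5})$.

Since $\|g\|^2\asymp\Delta^{-1/\alpha}$, the minimum is the relative risk. Its three terms are the costs of sampling noise, of the unknown large jumps, and of the unknown Brownian part. For pure jump processes the rate is
$$\Delta^{-1/\alpha}\Big[\frac{(\log n)^{1/\alpha}}n+\Delta^2\Big(\frac\Delta{\log n}\Big)^{2r/\alpha}\Big].$$
In particular:

- For fixed $\Delta$ the rate is $(\log n)^{-2r/\alpha}$. This answers the open question of [1]. The nearly parametric rate found there depends on knowing the large jumps.
- For $r=0$ the term $\Delta^{2-1/\alpha}$ of [1] cannot be removed. For $r=1$ it improves to $\Delta^{2+1/\alpha}\ell^{-2/\alpha}$, so the restriction $\alpha>1/2$ disappears.
- With an unknown Brownian part ($\bar\sigma=1$) and fixed $\Delta$, the rate is $(\log n)^{-\min(r,2-\alpha)}$. For $\bar\sigma=1$ and $r>0$, the relative risk tends to zero if and only if $\Delta^{2/\alpha-1}\log n\to\infty$.

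### 1.3 Known large jumps

**Theorem 2.** If estimators may also depend on the restriction of $\nu$ to $\{|x|>1\}$, then
$$\inf_{\hat g}\sup_{\mathcal C(0)}\mathbb E\|\hat g-g\|^2\asymp\frac1n\Big(\frac{\ell_*}\Delta\Big)^{1/\alpha},\qquad \ell_*=\frac{\ell}{\log(e+\Delta\ell^{\alpha-1})}.$$

For fixed $\Delta$, the factor $(\log n)^{1/\alpha}$ is thus optimal on this class exactly when $\alpha\le1$. For $\alpha>1$ the right factor is $(\log n/\log\log n)^{1/\alpha}$. Theorems 1 and 2 give the same rate on $\mathcal C(0)$ if and only if $n\Delta^{2+2r/\alpha}=O(\ell^{(2r+1)/\alpha})$.

The proof also shows that the pure jump upper bound $U/n$ of [2], for the density of $Y_1$, is optimal for every $\alpha$.

### 1.4 The Lévy density

Fix $\beta\in(0,2]$, $s>0$, $0<q\le\min(\beta,1)$ and a large $L$. Let $\mathcal D$ be the set of triplets that satisfy (H1) and have a Lévy density $p$ with
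$$\sigma^2+\int_{-\eta}^\eta x^2p(x)\,dx\le L\eta^{2-\beta}\quad(0<\eta\le1),\qquad p(x)\le L(1+|x|^{-3}),\qquad\|p\|_{C^s[1/2,3/2]}\le L.$$
The case $\beta=2$ allows an unknown Brownian part.

**Theorem 3.** For all $\Delta\in(0,1]$ and $T=n\Delta\ge1$,
$$\inf_{\hat p}\sup_{\mathcal D}\mathbb E|\hat p-p(1)|^2\asymp T^{-2s/(2s+1)}+\Big(\frac\Delta{\log(e+T\Delta^{(2s+1)/\beta})}\Big)^{2s/\beta}.$$

The first term is the classical rate under continuous observation on $[0,T]$. Discrete data achieve it if and only if $n\Delta^{1+(2s+1)/\beta}=O(1)$.

### 1.5 Scope

To my knowledge Theorems 1 and 2 are new. In Theorem 3 the two extreme regimes were known in essence. What is new there is the matching bounds at every frequency and the resulting threshold.

Our upper bounds use (H1) and the upper inequality in (H2), which [1] does not assume. Our pure jump lower bounds use symmetric processes with Lévy densities and $b=0$, so they also hold on the class of [1]. On that class, with known large jumps and $\alpha>1$, a gap of at most $(\log\log n)^{1/\alpha}$ remains.

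## 2. Preliminaries

Write $\mathcal Ff(u)=\int e^{iux}f(x)dx$, $A=-\operatorname{Re}\Psi$ and $\hat\phi(u)=n^{-1}\sum_je^{iuY_j}$. We use the standard bounds $\mathbb E|\hat\phi(u)-\phi(u)|^{2k}\le C_kn^{-k}$. Note that $|\phi|\le|\gamma|$.

**Lemma 1.**

(a) $|\Psi(u+v)-\Psi(u)-\Psi(v)|\le2\sqrt{A(u)A(v)}$. Hence $\sqrt A$ is subadditive.

(b) On either class there is $t_0\in(0,1]$ such that $|\Psi(t)|\le\Delta/20$ for $|t|\le t_0$.

(c) On $\mathcal C(\bar\sigma)$ we have $0\le A(u)-\Delta\sigma^2u^2/2\le C\Delta(1+|u|^\alpha)$ and
$$ce^{-C\Delta|u|^\alpha}\le|\gamma(u)|\le Ce^{-c\Delta|u|^\alpha}.\tag{1}$$
On $\mathcal D$ we have $\nu(|x|>\eta)\le C\eta^{-\beta}$ for $\eta\le1$, and $A(u)\le C\Delta(1+|u|^\beta)$.

*Proof.* (a) The difference equals $\Delta\int(e^{iux}-1)(e^{ivx}-1)\nu(dx)-\Delta\sigma^2uv$. Apply Cauchy–Schwarz.

(b) Use $|e^{iy}-1|\le2|y|^{q/2}$ and $\int_{|x|>1}|x|^{q/2}\nu(dx)\le2L$. This gives $|\Psi(t)|\le C\Delta|t|^{q/2}$ for $|t|\le1$.

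(c) Summing (H2) over dyadic shells gives $\nu(|x|>\eta)\le C\eta^{-\alpha}$. For $|u|\ge1$, split the integral of $1-\cos ux$ at $|x|=1/|u|$. Use $y^2/3\le1-\cos y\le y^2/2$ for $|y|\le1$, and $0\le1-\cos y\le2$ otherwise. The case $|u|\le1$ is immediate, and $\mathcal D$ is treated in the same way. ∎

In Theorems 1 and 2 we may assume that $n\ge n_0$ for a large constant $n_0$. For smaller $n$, the estimator $\hat g=0$ gives the upper bound. The lower bound follows because the minimax risk is nonincreasing in $n$.

Fix a smooth even $\rho:\mathbb R\to[0,1]$, supported in $[-1,1]$ and equal to 1 on $[-\frac12,\frac12]$. For $W\ge1$ define $K_W$ by $\mathcal FK_W=\rho(\cdot/W)$. Write $f_W=K_W*f$ for a function or measure $f$. The kernel $K_1$ is a Schwartz function whose moments of positive order vanish. Taylor's formula therefore gives
$$|f(x)-f_W(x)|\le CW^{-r}\big(\|f\|_\infty+\|f\|_{C^r[x-1/9,\,x+1/9]}\big).\tag{2}$$

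## 3. The upper bound in Theorem 1

We estimate $B$ and divide it out of $\hat\phi$. The difficulty is that $B(u)$ is needed even where $|\phi(u)|$ is close to $n^{-1/2}$. Our estimator of $B(u)$ uses two frequency windows, one around $0$ and one around $u$.

### 3.1 Second differences

The spectral method [3] estimates $\Psi''$, which requires moments. We use averaged second differences instead, as in the classical uniqueness proof for the Lévy–Khintchine formula.

Let $\varpi$ be a smooth even probability density supported in $[-t_0,t_0]$, and put $m(x)=\int(1-\cos tx)\varpi(t)dt$. Then $m>0$ away from 0, and $1-m$ is a Schwartz function. Let
$$S_t(v)=\Psi(v+t)+\Psi(v-t)-2\Psi(v)=-\Delta\sigma^2t^2-2\Delta\int e^{ivx}(1-\cos tx)\,\nu(dx).$$
For $|t|\le t_0$ we have $|S_t|\le2A(t)\le\Delta/10$. Moreover
$$F(v):=-\tfrac12\int S_t(v)\varpi(t)\,dt=\int e^{ivx}\mu(dx),\qquad\mu=\Delta\big(m\nu+\tfrac12m''(0)\sigma^2\delta_0\big),$$
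and $\mu(\mathbb R)\le\Delta$.

Let $\Pi_d$ be the projection of $\mathbb C$ onto the disc $|z-1|\le d$. Define
$$\hat Q_t(v)=\frac{\hat\phi(v+t)\hat\phi(v-t)}{\hat\phi(v)^2},\qquad\hat F(v)=-\tfrac12\int\operatorname{Log}\Pi_d\hat Q_t(v)\,\varpi(t)\,dt,$$
with $\hat Q_t(v)=1$ if $\hat\phi(v)=0$. In this section $d=\sqrt\Delta/2$. Since $|e^{S_t}-1|\le\Delta/8$, we have $\operatorname{Log}\Pi_de^{S_t}=S_t$.

**Lemma 2.** For every $v$,
$$\mathbb E|\hat F(v)-F(v)|^2\le C\frac\Delta n\exp\big(2A(v)+6\sqrt{A(v)}\big).$$

*Proof.* Write $A=A(v)$ and $\theta_t=\phi(v+t)/\phi(v)$ for $|t|\le t_0$. By Lemma 1, $|\Psi(v+t)-\Psi(v)|\le\sqrt\Delta(1+\sqrt A)$. Hence
$$|\theta_t|^{-1}\le Ce^{\sqrt A},\qquad|\theta_t-1|\le C\sqrt\Delta\,e^{2\sqrt A}.$$
The variable $N_t=\hat\phi(v+t)-\theta_t\hat\phi(v)$ is the average of the centred variables $e^{ivY_j}(e^{itY_j}-\theta_t)$. Since $\mathbb E|e^{itY_1}-1|^2\le2|\Psi(t)|\le\Delta$, we get $\mathbb E|N_t|^2\le C\Delta e^{4\sqrt A}/n$.

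On the event $|\hat\phi(v)|\ge|\phi(v)|/2$, put $\eta_t=N_t/(\theta_t\hat\phi(v))$. Then $\hat Q_t=e^{S_t}(1+\eta_t)(1+\eta_{-t})$. The map $\operatorname{Log}\Pi_d$ is bounded and Lipschitz, so
$$|\operatorname{Log}\Pi_d\hat Q_t-S_t|\le C(|\eta_t|+|\eta_{-t}|)\le Ce^{A+\sqrt A}(|N_t|+|N_{-t}|).$$
The complementary event has probability at most $4e^{2A}/n$, and there the error is at most $C\sqrt\Delta$. Integrate over $t$. ∎

### 3.2 Estimating the large jumps

Let $w=1$ on $[-1,1]$ and $w=1-1/m$ elsewhere. This function is integrable and of bounded variation, so $|\mathcal Fw(v)|\le C/(1+|v|)$. It is smooth, with bounded derivatives, away from $\pm1$. We have $B(u)=G(u)-G(0)$, where
$$G(u)=\Delta\int_{|x|>1}e^{iux}\nu(dx)=F(u)-\int e^{iux}w\,d\mu.$$
For a bounded function $H$ define
$$\mathcal TH(u)=H(u)-\frac1{2\pi}\int\mathcal Fw(u-v)\rho_u(v)H(v)\,dv,$$
$$\rho_u(v)=1-\Big(1-\rho\big(\tfrac vW\big)\Big)\Big(1-\rho\big(\tfrac{u-v}W\big)\Big).$$
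The function $\rho_u$ is supported within distance $W$ of $\{0,u\}$. Therefore
$$\int|\mathcal Fw(u-v)|\rho_u(v)\,dv\le C\log(2+W).\tag{3}$$
As with twicing kernels [11], this choice makes the bias a product of two approximation errors.

**Lemma 3.** $|\mathcal TF(u)-G(u)|\le C\Delta W^{-r}(1+|u|/W)$.

*Proof.* Expand $\rho_u$ into three terms and apply Fourier inversion to each. With $\tilde w=w-w_W$ this gives
$$\mathcal TF(u)-G(u)=\int e^{iux}\tilde w(x)\,(\mu-\mu_W)(dx).$$
The measure $\mu-\mu_W$ has total variation at most $C\Delta$. The supremum and total variation of $\tilde w$ are bounded, and $\|\tilde w\|_1\le C/W$. This settles $r=0$.

For $r>0$, take a smooth $\zeta$ that equals 1 within distance $1/8$ of $\{\pm1\}$ and vanishes beyond distance $1/4$. By (2), $|(1-\zeta)\tilde w|\le CW^{-r}$. So this part of the integral is $O(\Delta W^{-r})$.

Let $J(x)=\mu((-\infty,x])$. By (H3) and integration by parts, $J$ has $C^r$ norm at most $C\Delta$ on $\pm[\frac12,\frac32]$. By (2), $|J-J_W|\le C\Delta W^{-r}$ on the support of $\zeta$, where $J$ is continuous. The function $\zeta\tilde we^{iu\cdot}$ has total variation at most $C(1+|u|/W)$. Integrating by parts against $d(J-J_W)$ finishes the proof. ∎

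Let $\hat B(u)$ be the projection of $\mathcal T\hat F(u)-\mathcal T\hat F(0)$ onto the disc $|z|\le2L$, which contains $B(u)$.

Fix $0<\kappa\le1/(64(1+r/\alpha))$. We require that, for some constant $c_1>0$,
$$W\ge c_1V,\qquad\sup_{|v|\le W}A(v)\le\kappa^2\ell.\tag{4}$$
By Lemma 1(c), $W=c_1V$ satisfies (4) if $c_1$ is small and $n$ is large. By (1), condition (4) implies $W\le CU$.

**Lemma 4.** Under (4), for every $u$,
$$\mathbb E\big|\hat\phi e^{-\hat B}-\phi e^{-B}\big|^2(u)\le C\Big[\frac{1+\sqrt\Delta\,n^{8\kappa}}n+|\phi(u)|^2\Delta^2W^{-2r}\Big(1+\frac{|u|}W\Big)^2\Big].$$

*Proof.* The error is at most $C|\hat\phi-\phi|+C|\phi||\hat B-B|$. If $A(u)>\ell$, the second summand is at most $C/n$ and we are done.

Suppose $A(u)\le\ell$. For $v$ within distance $W$ of $\{0,u\}$, subadditivity gives
$$A(v)\le(\sqrt{A(u)}+\kappa\sqrt\ell)^2\le A(u)+3\kappa\ell.$$
By Lemma 2, $|\phi(u)|^2\,\mathbb E|\hat F(v)-F(v)|^2\le C\Delta n^{7\kappa-1}$ for these $v$. By Minkowski's inequality and (3), the stochastic part of $|\phi(u)||\hat B(u)-B(u)|$ has mean square at most
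$$C\Delta n^{7\kappa-1}\log^2(2+W)\le C\sqrt\Delta\,n^{8\kappa-1}.$$
Lemma 3, applied at $u$ and at $0$, bounds the deterministic part. ∎

Below, $\hat g$ is the real part of the inverse Fourier transform of an estimator $\hat\gamma$. By Plancherel it suffices to bound $\mathbb E\|\hat\gamma-\gamma\|^2$. The bound $C\Delta^{-1/\alpha}$ is always available from $\hat g=0$.

### 3.3 The case $\bar\sigma^2\le U^{\alpha-2}$

Here $V=U$. Take $\hat\gamma=\hat\phi e^{-\hat B}\mathbf 1_{|u|\le C_*W}$. By (1), we can choose $C_*$ so that $\int_{|u|>C_*W}|\gamma|^2\le C\Delta^{-1/\alpha}/n$. Also $|\phi e^{-B}-\gamma|\le\Delta\bar\sigma^2u^2|\gamma|$. Lemma 4 and (1) give
$$\Delta^{1/\alpha}\,\mathbb E\|\hat\gamma-\gamma\|^2\le C\Big[\frac{\ell^{1/\alpha}}n(1+\sqrt\Delta\,n^{8\kappa})+\Delta^2U^{-2r}+\Delta^{2-4/\alpha}\bar\sigma^4\Big].$$
If $\Delta\le n^{-16\kappa}$, this is the claimed bound. Otherwise $\Delta^2U^{-2r}\ge n^{-1/2}\ell^{-2r/\alpha}$, which dominates $\ell^{1/\alpha}n^{8\kappa-1}$.

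### 3.4 The case $\bar\sigma^2>U^{\alpha-2}$

Here $V<U$ and $V^{\alpha-2}<\bar\sigma^2$. The third term in Theorem 1 equals $\lambda^{2\alpha-4}$, where $\lambda=\Delta^{1/\alpha}V\le\ell^{1/\alpha}$. We may assume $\lambda\ge1$.

Take $W=c_1V$. Following Jacod and Reiß [12], put
$$\varsigma=A(W)/W^2,\qquad\hat\varsigma=-W^{-2}\log\max\big(|\hat\phi(W)|,n^{-\kappa^2}\big).$$
By Lemma 1(c), $\delta=\varsigma-\Delta\sigma^2/2$ lies in $[0,C\Delta W^{\alpha-2}]$. Since $\alpha<2$, there is $c_*\in(0,1]$ such that
$$|\gamma(u)|e^{\delta u^2}\le Ce^{-c\Delta|u|^\alpha}\qquad\text{for }|u|\le c_*W.$$

Define $\hat\gamma=\hat\phi e^{-\hat B}e^{\hat\varsigma u^2}\mathbf 1_{|u|\le c_*W}$. On $|u|\le c_*W$,
$$\hat\gamma-\gamma=\hat\phi e^{-\hat B}(e^{\hat\varsigma u^2}-e^{\varsigma u^2})+(\hat\phi e^{-\hat B}-\phi e^{-B})e^{\varsigma u^2}+\gamma(e^{\delta u^2}-1).$$
Both $\varsigma W^2$ and $\hat\varsigma W^2$ lie in $[0,\kappa^2\ell]$. So the first summand is at most $Cn^{2\kappa^2}|\hat\phi(W)-\phi(W)|$. For the second, use Lemma 4 together with $e^{\varsigma u^2}\le n^{\kappa^2}$ and $|\phi|e^{\varsigma u^2}\le|\gamma|e^{\delta u^2}$. Altogether,
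$$\mathbb E|\hat\gamma-\gamma|^2(u)\le Cn^{-1/2}+Ce^{-c\Delta|u|^\alpha}(\Delta^2V^{-2r}+\delta^2u^4).$$
The remaining frequencies contribute at most $CW^{-4}\int u^4|\gamma|^2\le C\Delta^{-1/\alpha}\lambda^{-4}$. Hence
$$\Delta^{1/\alpha}\,\mathbb E\|\hat\gamma-\gamma\|^2\le C\big(\lambda n^{-1/2}+\Delta^2V^{-2r}+\lambda^{2\alpha-4}\big).$$
The last term dominates the first, because $\lambda\le\ell^{1/\alpha}$.

### 3.5 Adaptation

Let $\bar\sigma=0$ and $\kappa=1/(64(1+r_0/\alpha_0))$. The constants in Sections 3.1–3.3 are uniform for $\alpha\in[\alpha_0,2)$ and $r\le r_0$. So only $W$ must be chosen from the data.

Split the sample in two, and call the size of each half $n$. We use a first-crossing rule in the spirit of [13]. From the first half, let $\hat W$ be the largest integer $j\le\exp(n^{1/4})$ such that $|\hat\phi(i)|\ge n^{-\kappa^2/2}$ for $i=1,\dots,j$. If there is none, let $\hat W=1$.

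By Hoeffding's inequality, $|\hat\phi(i)-\phi(i)|\le n^{-1/4}$ for all positive integers $i\le\exp(n^{1/4})$, except on an event of probability at most $C\exp(n^{1/4}-c\sqrt n)$. Outside that event, for large $n$:

- We have $A(i)\le\kappa^2\ell/2+1$ for $1\le i\le\hat W$. Since $A\le C$ on $[-1,1]$, subadditivity gives the second part of (4).
- Hence $\hat W+1\le CU<\exp(n^{1/4})$, so $A(\hat W+1)\ge\kappa^2\ell/2-1$. Lemma 1(c) then gives $\hat W\ge c_1U$.

Apply Section 3.3 to the second half, conditionally on the first. On the exceptional event the loss is at most $C(\exp(n^{1/4})+\Delta^{-1/\alpha})$, so its contribution is negligible. ∎

## 4. The upper bound in Theorem 2

Bounded jumps make $\Gamma$ close to a polynomial of degree about $\ell_*$. This lets us extrapolate $\gamma$ from a shorter frequency band, as in restricted-range inequalities for weighted polynomials [14].

Multiply the data by $R=\Delta^{-1/\alpha}$ and keep the notation $\gamma=e^\Gamma$. We must then prove the risk bound $C\ell_*^{1/\alpha}/n$. In the new units, (1) holds with $\Delta=1$. Also $|\Gamma'(0)|\le LR$ and $|\Gamma^{(k)}|\le LR^k$ for $k\ge2$.

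The estimator $\check\gamma=\hat\phi e^{-B}$ satisfies $\mathbb E|\check\gamma-\gamma|^{2k}\le C_kn^{-k}$. Choose $a_2=C_2\ell^{1/\alpha}$, with $C_2\ge1$, so that $\int_{|z|>a_2}|\gamma|^2\le C/n$ on the class.

Let $y=\Delta\ell^{\alpha-1}$ and let $y_0$ be a large constant. If $y\le y_0$, then $\ell_*\asymp\ell$ and $\check\gamma\mathbf 1_{[-a_2,a_2]}$ suffices. So assume $y>y_0$, which forces $\alpha>1$ and $R\le\ell$. Put $N=\lceil3\ell_*\rceil\le4\ell/\log y_0$ and $a=N^{1/\alpha}\le a_2$.

**Lemma 5.** There is a constant $C_1\ge1$ with the following property. If $\gamma,\gamma^*$ come from the class and $\delta=\|\gamma-\gamma^*\|_{L^2[-C_1a,C_1a]}\le n^{-1/4}$, then $\|\gamma-\gamma^*\|^2\le C(\delta^2+1/n)$.

*Proof.* Let $D=\Gamma^*-\Gamma$, and let $P$ be its Taylor polynomial of degree $N$ at 0. Since $1/\alpha>1/2$, for large $y_0$ we have
$$\frac{eRa_2}{N+1}\le\frac{eC_2}3\,y^{-1/\alpha}\log(e+y)\le(e+y)^{-1/3}.$$
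Taylor's formula gives $|D-P|\le2L(e+y)^{-\ell_*}=2L/n$ on $[-a_2,a_2]$.

On $[-a,a]$ we have $|\gamma|\ge e^{-CN}\ge n^{-1/8}$ if $y_0$ is large. Therefore
$$\|e^D-1\|_{L^2[-a,a]}\le e^{CN}\delta\le n^{-1/8}.$$
We claim that $|D|\le1$ on $[-a,a]$. We have $D(0)=0$ and $|D'|\le C\ell^3$ there. If the claim failed, then $\frac12\le|D|\le1$ on an interval of length $c\ell^{-3}$. Since $|e^z-1|\ge|z|/4$ for $|z|\le1$, this contradicts the last display for large $n$. It follows that $\|D\|_{L^2[-a,a]}\le4e^{CN}\delta$.

Polynomials of degree $N$ satisfy the classical inequalities
$$\sup_{[-a,a]}|P|\le\frac{N+1}{\sqrt{2a}}\|P\|_{L^2[-a,a]},\qquad|P(z)|\le\Big(\frac{2|z|}a\Big)^N\sup_{[-a,a]}|P|\quad(|z|\ge a).$$
Thus, for $a\le|z|\le a_2$ and $t=|z|/a$,
$$|\gamma-\gamma^*|(z)\le Ce^{-c|z|^\alpha}|D(z)|\le C(\delta+1/n)\exp\{N(C+\log t-ct^\alpha)\}.$$
For $t\ge C_1$, with $C_1$ large, the exponential is at most $e^{-c|z|^\alpha/2}$. Integrate, and add the ranges $|z|\le C_1a$ and $|z|>a_2$. ∎

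Let $\gamma^*$ minimise the $L^2[-C_1a,C_1a]$ distance to $\check\gamma$, up to $n^{-1/2}$, over a countable dense subset of the class. Then $\mathbb E\delta^{2k}\le C_k(a/n)^k$. Hence $\mathbb P(\delta>n^{-1/4})\le n^2\mathbb E\delta^8\le Ca^4/n^2$. The loss is always bounded by a constant, so Lemma 5 gives $\mathbb E\|\gamma^*-\gamma\|^2\le Ca/n$. ∎

## 5. The upper bound in Theorem 3

Let $y=T\Delta^{(2s+1)/\beta}$. If $y<1$, sum the increments in blocks so that the new step lies in $[\Delta_*/2,\Delta_*]$, where $\Delta_*=T^{-\beta/(2s+1)}\le1$. The new horizon is at least $T/2$, and the new $y$ is of order 1. It is therefore enough to bound the risk by the second term of the rate when $y\ge c$.

Put $\lambda=1+\kappa\log(1+y)$ with $\kappa$ small, and $W=(\lambda/\Delta)^{1/\beta}\ge1$. Then $A\le C\lambda$ on $[-2W,2W]$. Define $\hat F$ as in Section 3.1, now with $d=1/2$, and set
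$$\hat p=\operatorname{Re}\frac1{2\pi\Delta m(1)}\int\rho(v/W)e^{-iv}\hat F(v)\,dv.$$

**Bias.** Replacing $\hat F$ by $F$ gives $\mu_W(1)/(\Delta m(1))=p(1)+O(W^{-s})$. To see this, apply (2) to the density $\Delta mp\mathbf 1_{[1/2,3/2]}$, and use the rapid decay of $K_1$ for the rest of $\mu$.

**Linearisation.** Let $\xi=\hat\phi/\phi-1$, and let $\xi^*$ be the largest of $|\xi(v)|$ and $|\xi(v\pm t)|$. Then
$$\operatorname{Log}\Pi_d\hat Q_t(v)-S_t(v)=\xi(v+t)+\xi(v-t)-2\xi(v)+O(\xi^{*2}).$$
If $\xi^*\le1/20$, the projection is inactive and this is Taylor's formula. Otherwise it holds because the left side is bounded. Since $\mathbb E\xi^{*4}\le Ce^{C\lambda}/n^2$, the remainder contributes at most $C(We^{C\lambda}/T)^2$ to the risk.

The linear term is $(\Delta m(1))^{-1}n^{-1}\sum_j(\Lambda(Y_j)-\mathbb E\Lambda(Y_j))$, where
$$\Lambda(x)=\int e^{iv(x-1)}\frac{a(v)}{\phi(v)}dv,\qquad2\pi a(v)=\rho\big(\tfrac vW\big)-\int\rho\big(\tfrac{v-t}W\big)e^{it}\varpi(t)\,dt.$$
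The function $a$ is supported in $[-2W,2W]$, and $|a^{(j)}|\le CW^{-j}$ for $j\le2$.

**Lemma 6.** $\mathbb E|\Lambda(Y_1)|^2\le Ce^{C\lambda}\Delta W$.

*Proof.* Write $Y_1=\text{const}+Z_0+Z_1$, where $Z_1$ is the sum of the jumps larger than $1/W$ in absolute value, and $Z_0$ is centred and independent of $Z_1$. Let $\phi_0,\phi_1$ be their characteristic functions. The Lévy measure $\nu_1$ of $Z_1$ has mass $|\nu_1|\le C\lambda$.

We have $|(\log\phi_0)''|\le\operatorname{Var}Z_0\le L\lambda W^{-2}$ and $\mathbb E(1+W|Z_0|)^4\le C\lambda^2$. Define $\Lambda_0$ like $\Lambda$, with $\phi_0$ in place of $\phi$. Two integrations by parts give
$$|\Lambda_0(x)|\le Ce^{C\lambda}W(1+W|x-1|)^{-2}.$$

The function $1/\phi_1$ is the Fourier transform of $e^{|\nu_1|}\sum_j(-\nu_1)^{*j}/j!$. The variation of this measure is at most $e^{2|\nu_1|}$ times the law of $Z_1$. Let $S$ be the sum of two independent copies of $Z_1$, independent of $Z_0$. By Jensen's inequality,
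$$\mathbb E|\Lambda(Y_1)|^2\le e^{C\lambda}\,\mathbb E|\Lambda_0(Z_0+S)|^2\le Ce^{C\lambda}W^2\,\mathbb E(1+W|S-1|)^{-4}.$$

If $S$ consists of $j$ jumps and $|S|>1/2$, then one jump exceeds $1/(2j)$ in absolute value. In that range $p\le Cj^3$. So on $\{|x|>1/2\}$ the density of $S$ is at most
$$\sum_{j\ge1}\frac{j\cdot C\Delta j^3\,(2|\nu_1|)^{j-1}}{j!}\le C\Delta e^{C\lambda}.$$
Hence $\mathbb E(1+W|S-1|)^{-4}\le CW^{-4}+C\Delta e^{C\lambda}/W$. Finally, $W^{-2}\le W^{-\beta}\le\Delta$. ∎

The risk is therefore at most $C(W^{-2s}+z+z^2)$, where
$$z=We^{C\lambda}/T=W^{-2s}\lambda^{(2s+1)/\beta}e^{C\lambda}/y.$$
For small $\kappa$ and $y\ge c$ we have $z\le CW^{-2s}$. This proves the upper bound. ∎

## 6. Lower bounds

We use two standard results [15, Theorems 2.2 and 2.12].

- **Two points.** If two one-observation laws satisfy $n\chi^2\le1$ or $n\,\mathrm{TV}\le1/2$, the minimax risk is at least a constant times the squared distance between the targets.
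- **Assouad.** Suppose hypotheses are indexed by $\{0,1\}^{\mathcal J}$ and neighbours satisfy $n\chi^2\le1$. If squared distances between targets are at least $\delta$ times the Hamming distance, the minimax risk is at least $c\delta|\mathcal J|$.

All hypotheses are symmetric, with $b=0$. Let $p_0(x)=(2-\alpha)M|x|^{-1-\alpha}$, and write its characteristic exponent as $-\tau|u|^\alpha$. Any Lévy density between $p_0/2$ and $3p_0/2$ satisfies (H1) and (H2) for large $L$. By [16], the stable density at time $\Delta$ is of order $\min(\Delta^{-1/\alpha},\Delta|x|^{-1-\alpha})$.

### 6.1 Sampling noise: Theorem 2 and the first term of Theorem 1

Rescale by $R=\Delta^{-1/\alpha}$ as in Section 4. The base law then has Lévy density $p_0$, characteristic function $e^{-\tau|z|^\alpha}$ and density $f_0\asymp(1+|x|)^{-1-\alpha}$. We construct of order $\ell_*^{1/\alpha}$ nearly orthogonal perturbations supported in $[-R/2,R/2]$.

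With small constants $\kappa\le1$ and $\epsilon_0\le1/4$, put
$$a=(\kappa\ell_*)^{1/\alpha},\qquad\eta=\epsilon_0\min(1/a,\,R/a^\alpha).$$
Note that $a\to\infty$ as $n\to\infty$, uniformly in $\Delta$.

**Step 1: a multiplier that peaks near a given frequency.** Fix $j\in[a,2a]$. For integers $i\geq0$ let
$$\omega_i(z)=\Big(\frac{\sin\eta z}{\sin\eta j}\Big)^ie^{\tau(j^\alpha-|z|^\alpha)}.$$
On $(0,\pi/(2\eta)]$ the logarithmic slope
$$z(\log\omega_i)'(z)=i\eta z\cot(\eta z)-\alpha\tau z^\alpha$$
is decreasing. Let $k-2$ be the smallest even $i$ for which this slope is nonnegative at $z=j$. Then $4\le k\le Ca^\alpha$, with $C$ independent of $\epsilon_0$.

For $i\in\{k-2,k-1,k\}$ the slope at $j$ lies in $[0,4]$. Also $|\omega_i(z)|\le\omega_i(\pi/(2\eta))$ for $|z|\ge\pi/(2\eta)$. Hence
$$|\omega_i(z)|\le\max(1,|z|/j)^4\qquad(z\in\mathbb R).\tag{5}$$
We claim that $\omega=\omega_k$ satisfies, uniformly in $j$,
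$$|\omega|+|\omega'|+|\omega''|\le C(1+||z|-j|)^C,\qquad\omega\ge c\ \text{ on }[j,j+1].\tag{6}$$

On $[j/2,2j]$ we have $|(\log\omega)''|\le Ca^{\alpha-2}\le C$. Also $\omega(j)=1$ and $|(\log\omega)'(j)|\le4/j$. With (5), this proves (6) for $|z|\in[j/2,2j]$.

For other $z$ we have $||z|-j|\ge c(a+|z|)$. Direct differentiation and (5) bound the derivatives by $C(a+|z|)^C$. The negative powers of $|z|$ that appear are absorbed by $|\omega_{i+1}|\le2|z||\omega_i|$. This proves (6).

**Step 2: the perturbations.** Let $\zeta$ be a smooth even probability density supported in $[-\frac14,\frac14]$. Define $h_j$ by
$$\mathcal Fh_j(z)=e^{\tau j^\alpha}\Big(\frac{\sin\eta z}{\sin\eta j}\Big)^k\big[\mathcal F\zeta(z-j)+\mathcal F\zeta(z+j)\big].$$
It is a multiple of a $k$-th central difference of $\zeta(x)\cos jx$. So it is real and even, with integral 0. It is supported in $|x|\le\frac14+k\eta$, which is at most $\min(R/2,C\ell)$ once $\epsilon_0$ is fixed small enough.

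We have $1/\sin\eta j\le C(1+a^{\alpha-1}/R)\le C(e+\Delta\ell^{\alpha-1})$. Therefore, for small $\kappa$,
$$\|h_j\|_\infty\le C\exp\{Ca^\alpha\log(e+\Delta\ell^{\alpha-1})\}=Cn^{C\kappa}\le Cn^{1/10}.$$

Put $\psi_j=f_0*h_j$, so that $\mathcal F\psi_j(z)=\omega(z)[\mathcal F\zeta(z-j)+\mathcal F\zeta(z+j)]$. By (6), this function and its first two derivatives are $O((1+||z|-j|)^{-2})$. It is at least $c$ on $[j,j+1]$ for large $n$. Plancherel gives
$$\|\psi_j\|\ge c,\qquad|\langle\psi_j,\psi_{j'}\rangle|\le\frac C{|j-j'|^2},\qquad\int\frac{\psi_j^2}{f_0}\le C\int(1+x^4)\psi_j^2\le C.$$
Let $\mathcal J\subset[a,2a]$ be an arithmetic progression with a large constant step, so that $|\mathcal J|\asymp a$. The Gram matrix is then diagonally dominant, and $\|\sum_{j\in\mathcal J}x_j\psi_j\|^2\ge c\sum x_j^2$.

**Step 3: the hypercube.** For $\theta\in\{0,1\}^{\mathcal J}$ let $h_\theta=\epsilon n^{-1/2}\sum\theta_jh_j$. For large $n$,
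$$|h_\theta|\le p_0/2,\qquad\int(1+|x|)^3|h_\theta(x)|\,dx\le n^{-1/3}.$$
The Lévy density $p_0+h_\theta$ defines a member of $\mathcal C(0)$ in the original units, with the same large jumps for all $\theta$. The density of an observation is
$$f_\theta=f_0+f_0*h_\theta+\sum_{i\ge2}f_0*h_\theta^{*i}/i!.$$
We have $f_0(x-x')\le C(1+|x'|)^3f_0(x)$, and the weight $(1+|x|)^3$ is submultiplicative. So the second term is $O(n^{-1/3}f_0)$ and the sum is $O(n^{-2/3}f_0)$.

In particular $f_\theta\ge f_0/2$. Neighbours satisfy $\chi^2\le C\epsilon^2/n+Cn^{-4/3}\le1/n$ for small $\epsilon$. At Hamming distance $H\ge1$,
$$\|g_\theta-g_{\theta'}\|\ge\|f_\theta-f_{\theta'}\|\ge c\epsilon\sqrt{H/n}-Cn^{-2/3}\ge c'\sqrt{H/n}.$$
The first inequality holds because $f_\theta$ is $g_\theta$ convolved with a fixed probability law.

Assouad's lemma gives the lower bound $ca/n$. In the original units this is $c(\ell_*/\Delta)^{1/\alpha}/n$, which completes Theorem 2.

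If $\Delta\le1/\ell$, then $\ell_*\asymp\ell$ and we obtain the first term of Theorem 1. If $\Delta>1/\ell$, that term is dominated by the second one.

For the problem of [2], use the rescaled family built for $\Delta=1/\ell$. The constraint $p_0/2\le p\le3p_0/2$ is invariant under the rescaling, so this family is available at every step $\Delta$. It gives the lower bound $cU/n$ for the density of $Y_1$.

### 6.2 Jumps near the threshold: the second term, and Theorem 3

As is usual in deconvolution, we use perturbations with high-frequency spectrum (cf. [3]). Choose a real Schwartz function $\vartheta$ with $\mathcal F\vartheta$ supported in $1\le|u|\le2$, with $\vartheta(0)=1$ and $\int_{-\infty}^0\vartheta=1$. These two normalisations concern the even and odd parts of $\vartheta$ separately. For $W\ge1$ put
$$h(x)=W^{1-r}\sum_\pm\vartheta(W(\pm x-1)),\qquad\bar h(x)=CW^{1-r}\sum_\pm\big(1+W^2(x\mp1)^2\big)^{-2}\ge|h(x)|.$$

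We compare the Lévy densities $p_0+\bar h$ and $p_0+\bar h+h$, with a common $\sigma\le1$. The added measures have bounded mass and bounded second moment. Their tail functions are sums of terms $W^{-r}\Theta(W(x\mp1))$, where $\Theta$ and all its derivatives are bounded. So (H1)–(H3) hold for a large $L$ that does not depend on $W$.

Let $f_0,f_1$ be the two densities of an increment and $\phi_0,\phi_1$ their characteristic functions. Let $A_*(u)=\Delta(\tau|u|^\alpha+\sigma^2u^2/2)$. We use three facts.

- $f_0\ge c\Delta(1+|x|)^{-3}$. This holds for the stable density and survives convolution with a law giving mass at least $c$ to $[-1,1]$.
- $|\phi_0^{(i)}(u)|\le Ce^{-A_*(u)/2}$ for $|u|\ge1$ and $i\le2$. This follows from $|A_*'|+|A_*''|\le CA_*$ there, and from the moment bounds on $\bar h$.
- $\phi_1=\phi_0e^{\Delta\mathcal Fh}$. Here $\mathcal Fh$ is supported in $W\le|u|\le2W$, and it and its first two derivatives are $O(W^{-r})$.

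By Plancherel,
$$\chi^2(f_1,f_0)\le\frac C\Delta\int(1+x^4)(f_1-f_0)^2\le C\Delta W^{1-2r}e^{-A_*(W)}.\tag{7}$$

**The second term of Theorem 1.** We may assume $\Delta\ge n^{-1/2}$, since otherwise this term is at most $1/n$ and Section 6.1 applies. We may also assume $V\ge\Delta^{-1/\alpha}$, since otherwise the third term is at least 1.

Take $\sigma=\bar\sigma$ and $W=C_3V$. Then $A_*(W)\ge cC_3^\alpha\ell$, and $V$ is at most a fixed power of $n$. So (7) gives $n\chi^2\le1$ for large $C_3$. The small-jump characteristic functions satisfy
$$\log\frac{\gamma_1}{\gamma_0}(u)=2\Delta W^{-r}\int_{-2W}^0\Big(\cos\big(u+\tfrac{ux}W\big)-1\Big)\vartheta(x)\,dx=2\Delta W^{-r}\Big[\cos u-1+O\Big(\frac{1+|u|}W\Big)\Big].$$

Consider the set of $u\in[0,2\pi\Delta^{-1/\alpha}]$ with $\cos u\le0$. It has measure at least $\Delta^{-1/\alpha}$. On it $|\gamma_0|\ge c$ by (1), and the bracket lies in $[-\frac52,-\frac12]$ for large $C_3$. Therefore
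$$\|g_1-g_0\|^2\ge c\Delta^{-1/\alpha}\Delta^2V^{-2r}.$$

**The lower bound in Theorem 3.** Take $r=s+1$ and $M=1$. Take $(\alpha,\sigma)=(\beta,0)$ if $\beta<2$, and $(\alpha,\sigma)=(1,1)$ if $\beta=2$. Both hypotheses lie in $\mathcal D$. For large $W$, their values $p(1)$ differ by $h(1)\ge W^{-s}/2$. By (7),
$$n\chi^2\le CTW^{-2s-1}e^{-c\Delta W^\beta}.$$
For large $C_3$ this is at most 1 for each of the choices
$$W=C_3T^{1/(2s+1)},\qquad W=C_3\big(\Delta^{-1}\log(e+T\Delta^{(2s+1)/\beta})\big)^{1/\beta}.$$
These give the two terms of the rate and complete Theorem 3. ∎

### 6.3 Jumps that imitate Brownian motion: the third term

The idea is that of Jacod and Reiß [12]. Let $\bar\sigma>0$ and put
$$W=C_3\max(V,\Delta^{-1/\alpha}),\qquad\delta=\epsilon\min(\bar\sigma^2,W^{\alpha-2}),\qquad\mathcal Fh(u)=\tfrac12\delta u^2\rho\big(\tfrac u{2W}\big).$$
Then $h(x)=\delta W^3h_1(Wx)$ for a fixed even Schwartz function $h_1$. So $|h|\le p_0/2$ for small $\epsilon\le1/2$. Each derivative of $h$ is bounded on $|x|\ge1/2$, uniformly in $W$, and $\int_{|x|>1}|h|\le C\delta/W$. Hence the triplets
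$$(0,\ \bar\sigma^2/2,\ p_0)\qquad\text{and}\qquad(0,\ \bar\sigma^2/2+\delta,\ p_0+h)$$
both lie in $\mathcal C(\bar\sigma)$.

Their characteristic functions are $\phi_0=e^{-A_*}$, where $A_*$ is defined with $\sigma^2=\bar\sigma^2/2$, and $\phi_1=\phi_0e^D$, where
$$D(u)=-\tfrac12\Delta\delta u^2\big(1-\rho(\tfrac u{2W})\big)\le0.$$
The function $D$ vanishes on $[-W,W]$, and $|D|+|uD'|\le CA_*$. Thus $\Phi=\phi_1-\phi_0$ satisfies $|\Phi|+|u\Phi'|\le Ce^{-A_*/2}\mathbf 1_{|u|\ge W}$. Cauchy–Schwarz with the weight $1+W^2x^2$, followed by Plancherel, gives
$$\|f_1-f_0\|_1^2\le C\big(W^{-1}\|\Phi\|^2+W\|\Phi'\|^2\big)\le C\int_1^\infty e^{-t^\alpha A_*(W)}dt.$$
Since $A_*(W)\ge cC_3^\alpha\ell$, we get $n\,\mathrm{TV}\le1/2$ for large $C_3$.

For $u\in[\frac12\Delta^{-1/\alpha},\Delta^{-1/\alpha}]$ we have $|\gamma_0(u)|\ge c$ and, for large $C_3$,
$$\log\frac{\gamma_1}{\gamma_0}(u)=\Delta\int_{-1}^1(\cos ux-1)h(x)\,dx=\Delta\delta\Big(\frac{u^2}2+O(1/W)\Big)\ge c\Delta^{1-2/\alpha}\delta.$$
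Therefore
$$\|g_1-g_0\|^2\ge c\Delta^{-1/\alpha}(\Delta^{1-2/\alpha}\delta)^2\asymp\Delta^{-1/\alpha}\min\big\{1,\ \Delta^{2-4/\alpha}\min(\bar\sigma^2,V^{\alpha-2})^2\big\}.$$
Taking the largest of the bounds in Sections 6.1–6.3 completes the proof of Theorem 1. ∎
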